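\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Morse Index Stability for Sacks--Uhlenbeck Sequences\\ into Arbitrary Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical points of $E_p(u)=\int_\Sigma(1+|\nabla u|^2)^{p/2}$ with bounded energy as $p\searrow2$, for maps from a closed surface into an arbitrary closed manifold $\cN^n$. We bound their Morse index from below, and their index plus nullity from above, by the corresponding quantities of the nonconstant limit maps plus the index of a weighted network of geodesics traced by the necks. No entropy condition is assumed, the bubble tree is arbitrary, and the lengths of the geodesics may diverge. The network term cannot be omitted: the upper semicontinuity known for round spheres fails for a suitable metric on $S^4$. For homogeneous targets, including round spheres, we lower the known upper bound by $n$ for each bubble.
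\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Sigma,h)$ be a closed connected oriented surface and let $\cN^n\subset\R^m$ be a smooth closed submanifold. The Dirichlet energy $E(u)=\int_\Sigma|\nabla u|^2$ of maps $u:\Sigma\to\cN$ does not satisfy the Palais--Smale condition. Sacks and Uhlenbeck \cite{SU} therefore replaced it by
\[
E_p(u)=\int_\Sigma(1+|\nabla u|_h^2)^{p/2}\,dvol_h,\qquad p>2,
\]
whose critical points we call $p$-harmonic maps. A sequence $u_k$ of $p_k$-harmonic maps with $p_k\searrow2$ and bounded energy subconverges to a harmonic map $u_\infty$ together with nonconstant harmonic spheres $v^1_\infty,\dots,v^M_\infty$. Min-max constructions give information on the Morse index of $u_k$, so one would like to compute this index from the limit. We write $\Ind^*=\Ind+\Null$.

For a round sphere as target, Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS1} proved that for large $k$
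\begin{equation}\label{usc}
\Ind^*(u_k)\le \Ind^*(u_\infty)+\sum_{i=1}^M\Ind^*(v^i_\infty).
\end{equation}
Schlagenhauf \cite{Sch} extended this to homogeneous targets. Both papers use the method of Da Lio, Gianocca and Rivi\`ere \cite{DGR}; for harmonic maps see also Yin \cite{Y1} and Hirsch and Lamm \cite{HL}. For these targets the necks shrink to points \cite{LZ,BR}.

For a general target they do not. Chen and Tian \cite{CT} showed, for minimizers, that the necks converge to geodesics. Li and Wang \cite{LW1,LW2} treated general sequences, computed the length in the case of one bubble, and showed that the length can be infinite and that the energy identity can fail. Li, Liu and Wang \cite{LLW} observed that unstable necks produce negative directions, and deduced that a bounded index forces finite length when $\mathrm{Ric}_\cN>0$. The closest upper bound involving geodesics that we know of is in \cite{DRS2}. It concerns harmonic maps from degenerating surfaces and assumes that the limiting lengths are finite.

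In this paper we treat every target and every sequence. Put $\eps_k=p_k-2$. The bubble tree, recalled in Section \ref{sec:prelim}, consists of harmonic maps $u^v$, $v\in\cV$, joined by necks $[0,T^\alpha_k]\times S^1$. Some components may be constant, and $\cV^*$ denotes the set of the nonconstant ones. We always assume that at least one bubble forms, and we denote by $r_k$ the smallest bubble scale. After passing to a subsequence, each neck is either \emph{short}, meaning $\sqrt{\eps_k}\,T_k^\alpha\to0$, or \emph{long}, meaning $\sqrt{\eps_k}\,T_k^\alpha\ge c>0$. The \emph{core} of a long neck is what remains after a cylinder of length $\eps_k^{-1/4}$ is removed at both ends. The connected components of the complement of the cores are the \emph{bodies}. A body containing only constant components is a \emph{junction}.

We show in Theorem \ref{thm:geo} that on each core $u_k$ is exponentially close to a unit speed geodesic $\gamma_k^\alpha:[0,L_k^\alpha]\to\cN$ and carries a flux $F^\alpha_k$, where $L^\alpha_k\asymp\sqrt{\eps_k}\,T^\alpha_k$ and $F_k^\alpha\asymp\sqrt{\eps_k}$. The ends of the geodesics at a junction are $o(1)$-close to a point $q_k$ in the image of that junction. Let $H_k$ be the space of families $W=(W_\alpha)$ of $W^{1,2}$ vector fields along the $\gamma_k^\alpha$ such that
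\begin{itemize}
\item $W$ vanishes at every end that does not lie at a junction;
\item at each junction, the end values of $W$ are the tangential projections of a single vector $y\in T_{q_k}\cN$.
\end{itemize}
With $\delta(s)=\min(s,L_k^\alpha-s)$ and $\sigma\in(0,1)$, define on $H_k$
\begin{align*}
I_k(W)&=\sum_\alpha F_k^\alpha\int_0^{L_k^\alpha}\Big(|W_\alpha'|^2-\langle R(W_\alpha,\dot\gamma_k^\alpha)\dot\gamma_k^\alpha,W_\alpha\rangle\Big)\,ds,\\
G^\sigma_k(W)&=\sum_\alpha F_k^\alpha\int_0^{L_k^\alpha}\sigma e^{-\delta(s)/\sigma}\big(|W_\alpha'|^2+|W_\alpha|^2\big)\,ds .
\end{align*}
Here the prime is the covariant derivative. Thus $I_k$ is the index form of the network, and $G_k^\sigma$ is a small perturbation concentrated at its vertices. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cN$ be any closed manifold and let $u_k:\Sigma\to\cN$ be $p_k$-harmonic with $p_k\searrow2$ and $E_{p_k}(u_k)\le\Lambda$. Along a subsequence, for every $\sigma\in(0,1)$ and all large $k$,
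\begin{align*}
\Ind(u_k)&\ge\sum_{v\in\cV^*}\Ind(u^v)+\Ind(I_k+G_k^\sigma),\\
\Ind^*(u_k)&\le\sum_{v\in\cV^*}\Ind^*(u^v)+\Ind(I_k-G_k^\sigma).
\end{align*}
\end{theorem}

When the lengths stay bounded, the two bounds differ exactly by the nullities of the limit objects. Let $E^\alpha$ be the total Dirichlet energy of the bubbles enclosed by the neck $\alpha$.

\begin{corollary}\label{cor:finite}
Assume in addition that $\sqrt{\eps_k}\log(1/r_k)$ is bounded. Along a subsequence the $\gamma_k^\alpha$ converge to a network $\Gamma$ of geodesics $\gamma^\alpha$ of lengths $L^\alpha=\sqrt{E^\alpha/2\pi}\,\lim\sqrt{\eps_k}\,T_k^\alpha$. Define its index and nullity by the form
\[
I_\Gamma(W)=\sum_\alpha\sqrt{E^\alpha}\int_0^{L^\alpha}\Big(|W_\alpha'|^2-\langle R(W_\alpha,\dot\gamma^\alpha)\dot\gamma^\alpha,W_\alpha\rangle\Big)\,ds
\]
on the fields that are continuous at the junctions and vanish at the other ends. Then for large $k$
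\[
\sum_{v\in\cV^*}\Ind(u^v)+\Ind(\Gamma)\le\Ind(u_k)\le\Ind^*(u_k)\le\sum_{v\in\cV^*}\Ind^*(u^v)+\Ind^*(\Gamma).
\]
\end{corollary}

In particular \eqref{usc} holds for every target whenever $\Ind^*(\Gamma)=0$. This includes the case $\sqrt{\eps_k}\log(1/r_k)\to0$, where $\Gamma$ is empty; that is the entropy condition discussed in the introduction of \cite{DRS1}. For arbitrary lengths the network term can be estimated by counting conjugate points. We extend the geodesics beyond their ends, and $\Ind(\gamma|_{[a,b]})$ denotes the index with fixed endpoints, taken to be $0$ if $b\le a$.

\begin{corollary}\label{cor:conj}
In Theorem \ref{thm:main} let $J$ be the number of junctions. For every $\sigma>0$ and all large $k$,
\begin{align*}
\Ind(u_k)&\ge\sum_{v\in\cV^*}\Ind(u^v)+\sum_\alpha\Ind\big(\gamma_k^\alpha|_{[\sigma,L_k^\alpha-\sigma]}\big),\\
\Ind^*(u_k)&\le\sum_{v\in\cV^*}\Ind^*(u^v)+\sum_\alpha\Ind\big(\gamma_k^\alpha|_{[-\sigma,L_k^\alpha+\sigma]}\big)+nJ .
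\end{align*}
Consequently $\Ind(u_k)=\sum_\alpha\Ind(\gamma_k^\alpha)+O(1)$.
\end{corollary}

For the targets of \cite{DRS1,Sch} there are no long necks, and we obtain a strictly smaller bound than \eqref{usc}. We do not claim that the gain $nM$ below is optimal.

\begin{theorem}\label{thm:hom}
If in Theorem \ref{thm:main} the isometry group of $\cN^n$ acts transitively, then for large $k$
\[
\Ind^*(u_k)\le \Ind^*(u_\infty)+\sum_{i=1}^M\Ind^*(v^i_\infty)-nM .
\]
\end{theorem}

Finally, \eqref{usc} is false for general targets, even for a sphere with a non-round metric.

\begin{theorem}\label{thm:ex}
There are a smooth metric on $S^4$ and a constant $C_0$ with the following properties.
\begin{enumerate}
\item[(i)] For every integer $i_0$ there is a sequence of $p_k$-harmonic maps $u_k:S^2\to S^4$, $p_k\searrow2$, with $E_{p_k}(u_k)\to20\pi$ and necks of bounded length, such that $\sum_{v\in\cV}\Ind^*(u^v)\le C_0$ and $\Ind(u_k)\ge i_0$.
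\item[(ii)] There is a sequence with $p_k\searrow2$, $E_{p_k}(u_k)\to20\pi$ and $\Ind(u_k)\to\infty$ that satisfies the energy identity and the entropy condition $\eps_k\log(1/r_k)\to0$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} rests on a separation of scales. On a core the second variation is a one-dimensional index form of size $\sqrt{\eps_k}$. A body has conformal diameter $O(\tau_k)$ with $\tau_k\ll\eps_k^{-1/2}$. Apart from finitely many directions, it penalizes boundary values with strength $1/\tau_k\gg\sqrt{\eps_k}$, and so imposes the vertex conditions of $H_k$. To allow unbounded lengths we need the errors on the cores to decay exponentially away from the ends, since a uniform $o(1)$ error could change the index by an unbounded amount.

\section{Preliminary definitions and results}\label{sec:prelim}

Constants $c,C>0$ do not depend on $k$, all statements are for large $k$, and we often omit the index $k$. We write $P_y$ for the orthogonal projection onto $T_y\cN$ and $\mathrm{II}$ for the second fundamental form of $\cN$. We use $\nabla$ for derivatives of $\R^m$-valued maps and $D=P_u\nabla$ for the connection on $u^{-1}T\cN$.

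The following decomposition is the standard consequence of the small energy estimate, the energy gap and the removability of singularities in \cite{SU}; see \cite{Par,CT,LW1}. It includes no assertion about the total energy or the length of the necks.

\begin{proposition}[Bubble tree]\label{prop:tree}
Along a subsequence there is a finite tree $\cV$ with root $o$ such that the following holds.
\begin{enumerate}
\item[(a)] Each $v\ne o$ has a centre $x_k^v$, in a fixed isothermal chart around a blow-up point, and a scale $r^v_k\to0$. Its coordinate is $(x-x_k^v)/r_k^v$. Put $r_k^o=1$, $S_o=\Sigma$, and $S_v=\mathbb C\cup\{\infty\}$ for $v\neq o$. In the coordinate of $v$, the centres of its children converge to distinct points and their scales tend to $0$. Let $Z_v$ consist of these points and, if $v\ne o$, of $\infty$.
\item[(b)] In the coordinate of $v$, $u_k$ converges in $C^1_{loc}(S_v\setminus Z_v)$ to a smooth harmonic map $u^v:S_v\to\cN$. A vertex $v\ne o$ with $u^v$ constant has at least two children.
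\item[(c)] Fix $R_0$ large. The neck between $v$ and its parent $v'$ is $\{R_0r_k^v\le|x-x_k^v|\le r_k^{v'}/R_0\}$. It is identified with $[0,T]\times S^1$ by $x-x_k^v=R_0^{-1}r_k^{v'}e^{-t+i\theta}$. On it $|\partial_tu_k|+|\partial_\theta u_k|$ is bounded, and tends to $0$ along any sequence of points with $d(t):=\min(t,T-t)\to\infty$.
\end{enumerate}
\end{proposition}

The complement of the necks consists of \emph{thick parts} $K_v$, $v\in\cV$. We write $h=\lambda_k^2g_k$, where $g_k=dt^2+d\theta^2$ on the necks and, in the coordinate of each $v$, $g_k$ converges smoothly on $S_v\setminus Z_v$ to a metric with cylindrical ends. From now on norms, distances and integrals refer to $g_k$. We have
\[
|\nabla u|\le C,\qquad|\nabla\log\lambda|\le C,\qquad\lambda\ge cr_k,\qquad\text{and on the necks}\quad\lambda+|\partial_\theta\log\lambda|\le Ce^{-t}.
\]
The total length of the necks is comparable to $\log(1/r_k)$. We set
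\[
\cK=\bigcup_{v\in\cV^*}K_v,\qquad\rho=\dist(\cdot,\cK),\qquad\tau=\eps^{-1/4}+\sum_{\alpha\text{ short}}T^\alpha .
\]
Then $\tau\sqrt\eps\to0$, and each body has diameter and area at most $C\tau$.

With $a=(1+\lambda^{-2}|\nabla u|^2)^{\eps/2}$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\dv(a\nabla u)=a\,\mathrm{II}_u(\nabla u,\nabla u).
\end{equation}
The second variation of $E_p$, divided by $p$, is (see for instance \cite[Section 2.1]{LLW})
\begin{equation}\label{Q}
Q_k(w)=\int_\Sigma\langle\cM Dw,Dw\rangle-a\,R_u(w),\qquad
\cM\xi=a\Big(\xi+\eps\frac{\langle\nabla u,\xi\rangle}{\lambda^2+|\nabla u|^2}\nabla u\Big),
\end{equation}
where $R_u(w)=\sum_i\langle R(w,\partial_iu)\partial_iu,w\rangle$ in an orthonormal frame. It is defined on $W^{1,2}$ sections of $u^{-1}T\cN$. We write $Q^U_k$ for the integral over $U\subset\Sigma$, and $Q_v(w)=\int_{S_v}|Dw|^2-R_{u^v}(w)$. The index is the maximal dimension of a subspace on which the form is negative definite, and $\Ind^*$ is the maximal dimension of one on which it is nonpositive.

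The next two lemmas are essentially contained in \cite{SU,LW1}.

\begin{lemma}\label{lem:a}
We have $1\le a\le C$. Along a subsequence, for each $v\in\cV^*$, $a$ converges almost everywhere on $S_v$ to a constant $\mu_v\ge1$. Moreover
\begin{equation}\label{nondiv}
|\Delta u|\le C\eps\big(|\nabla^2u|+|\nabla u|\big)+C|\nabla u|^2,
\end{equation}
and $u$ is uniformly bounded in $W^{2,4}$, hence in $C^{1,1/2}$, on unit balls.
\end{lemma}

\begin{proof}
The smallest scale belongs to a leaf $v$, which is nonconstant. So $\Lambda\ge\int_{K_v}\lambda^{-\eps}|\nabla u|^p\ge cr_k^{-\eps}$, and $a\le(1+Cr_k^{-2})^{\eps/2}\le C$. We may assume that $(r_k^v)^{-\eps}\to\mu_v$ for all $v$. Then $a\to\mu_v$ wherever $\nabla u^v\ne0$, and the differential of a nonconstant harmonic map has isolated zeros. Inequality \eqref{nondiv} follows from \eqref{EL} and
\[
\nabla\log a=\eps\,\frac{\langle\nabla^2u,\nabla u\rangle-|\nabla u|^2\nabla\log\lambda}{\lambda^2+|\nabla u|^2}.
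\]
For small $\eps$ the term $\eps|\nabla^2u|$ is absorbed in the interior Calder\'on--Zygmund estimate.
\end{proof}

\begin{lemma}[Pohozaev identity]\label{lem:poh}
Let $B_t$ be the coordinate disc bounded by the circle $\{t\}\times S^1$ of a neck. Then
\begin{equation}\label{poh}
\int_{\{t\}\times S^1}a\big((1+\eps)|u_t|^2-|u_\theta|^2\big)\,d\theta=\eps\Big(\int_{B_t}a|\nabla u|^2+O(e^{-t})\Big),
\end{equation}
and $c\le\int_{B_t}a|\nabla u|^2\le\Lambda$.
\end{lemma}

\begin{proof}
The tensor $S=\big((1+|\nabla u|_h^2)^{p/2}-1\big)h-p\,a\,\nabla u\otimes\nabla u$ is divergence free, with trace $2(a-1)-\eps a|\nabla u|_h^2$. The field $X=(x-x_k^v)\cdot\partial_x$ is conformal, with $\frac12\dv_hX=1+O(e^{-t})$ on $B_t$. Integrating $\dv_h(S(X,\cdot))$ over $B_t$ shows that the left side of \eqref{poh} equals
\[
\int_{\{t\}\times S^1}(a-1)\lambda^2\,d\theta+\int_{B_t}\big(\eps a|\nabla u|_h^2-2(a-1)\big)\big(1+O(e^{-t})\big)\,dvol_h .
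\]
Since $a-1\le a\log a\le C\eps|\nabla u|_h$, the terms containing $a-1$ are $O(\eps e^{-t})$. The lower bound holds because $B_t$ contains the thick part of a leaf.
\end{proof}

\section{Pointwise control of the gradient in the neck regions}

\subsection{Decay away from the nonconstant components}

The following estimate holds on all of $\Sigma$, including the thick parts of constant components. Decay across such components was studied for harmonic maps by Yin \cite{Y2}.

\begin{theorem}\label{thm:grad}
There holds $|\nabla u_k|\le C\big(\sqrt{\eps_k}+e^{-\rho/2}\big)$ on $\Sigma$.
\end{theorem}

\begin{proof}
Put $\omega=\sqrt\eps+e^{-\rho/2}$. Suppose that the maximum of $|\nabla u|/\omega$, attained at $y_k$, tends to infinity along a subsequence. Then $\rho(y_k)\to\infty$. So $\nu_k:=|\nabla u(y_k)|\to0$ by Proposition \ref{prop:tree}, while $\nu_k/\sqrt\eps\to\infty$. The maps $f_k=(u-u(y_k))/\nu_k$ satisfy
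\[
|\nabla f_k(y_k)|=1,\qquad|\nabla f_k|\le\omega/\omega(y_k)\le e^{\dist(\cdot,y_k)/2}.
\]
Along a subsequence, $(\Sigma,g_k,y_k)$ converges either to $\R\times S^1$ or to some $S_v\setminus Z_v$ with cylindrical ends. By \eqref{nondiv} and $W^{2,4}$ estimates, $f_k$ converges in $C^1_{loc}$ to a nonconstant harmonic function $f$ with values in $\R^m$.

On each end, parametrized by $t\to+\infty$, the growth bound and the Fourier expansion give $f=At+B+O(e^{-t})$, and likewise for $\nabla f$. The ratios $a/a(y_k)$ are bounded and tend to $1$ wherever $\nabla f\ne0$. Dividing \eqref{poh} by $a(y_k)\nu_k^2$ therefore gives $\int(|f_t|^2-|f_\theta|^2)\,d\theta=0$ on every circle of the end. Hence $A=0$. So $f$ is a bounded harmonic function on a punctured closed surface and must be constant, a contradiction.
\end{proof}

On a junction $\rho\ge c\eps^{-1/2}$. Hence $|\nabla u|\le C\sqrt\eps$ there, and the image of the junction has diameter $O(\tau\sqrt\eps)=o(1)$.

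\subsection{Approximation of the long necks by geodesics}

Fix a long neck, with core $[\ell,T-\ell]\times S^1$, $\ell=\eps^{-1/4}$. We write $O_*$ for a quantity on the core that is bounded by $e^{-\kappa d(t)}$, for some $\kappa>0$ independent of $k$. Since $d\ge\ell$, multiplication by a fixed power of $1/\eps$ preserves this class.

\begin{theorem}\label{thm:geo}
Put $b(t)=a(t,0)$. There are a number $F\asymp\sqrt\eps$, a unit speed geodesic $\gamma$ with a parallel orthonormal frame $\bar\be_1=\dot\gamma,\bar\be_2,\dots,\bar\be_n$, and an orthonormal frame $\tilde\be_1,\dots,\tilde\be_n$ of $u^{-1}T\cN$ over the core, such that with $s(t)=\int_\ell^tF/b$
\begin{gather*}
u=\gamma(s(t))+O_*,\qquad u_t=\frac Fb\,\tilde\be_1+O_*,\qquad u_\theta=O_*,\qquad a=b+O_*,\\
\tilde\be_i=\bar\be_i(s(t))+O_*,\qquad D\tilde\be_i=O_* .
\end{gather*}
In particular $L:=s(T-\ell)\asymp\sqrt\eps\,T$.
\end{theorem}

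\begin{proof}
Let $c(t)=u(t,0)$.

\medskip\noindent\textbf{Claim 1.} $|u-c|+|\nabla(u-c)|=O_*$.

\smallskip\noindent
Put $\varphi=u_\theta$ and differentiate \eqref{EL} in $\theta$. This gives $\dv(\cM\nabla\varphi+Y)=Z$ with
\[
|Y|\le Ce^{-t},\qquad|Z|\le C\big(|\nabla u||\nabla\varphi|+|\nabla u|^2|\varphi|+e^{-t}\big).
\]
Given $\eta>0$, choose $d_0$ such that $|\nabla u|\le\eta$ where $d\ge d_0$. Let $\psi(t)$ be $0$ for $d\le d_0$, equal to $e^{\kappa(d-d_0-1)}$ for $d\ge d_0+1$, and linear in between. We test the equation with $\psi^2\varphi$. We use $1\le\cM\le C$, the $W^{2,4}$ bound on the two transition cylinders, and $\int|\varphi|^2d\theta\le\int|\varphi_\theta|^2d\theta$, which holds because $\varphi$ has mean zero on circles. We obtain
\[
\int\psi^2|\nabla\varphi|^2\le\Big(\frac14+C(\kappa+\eta)\Big)\int\psi^2|\nabla\varphi|^2+C\int\psi^2e^{-2t}+C(d_0).
\]
For small fixed $\kappa$ and $\eta$ it follows that $\int\psi^2|\nabla\varphi|^2\le C$. So $u$ minus its circle average has $L^2$ norm at most $Ce^{-\kappa d}$ on unit cylinders. Interpolating with the $C^{1,1/2}$ bound gives the same decay in $C^1$, with a smaller $\kappa$. This proves Claim 1.

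By Claim 1 and \eqref{poh}, $|c'|\asymp\sqrt\eps$ on the core. Hence $|\nabla u|=|c'|(1+O_*)$, and so $a=b+O_*$.

\medskip\noindent\textbf{Claim 2.} There are $F\asymp\sqrt\eps$ and a parallel orthonormal frame $\be_i(t)$ along $c$ with $bc'=F\be_1+O_*$.

\smallskip\noindent
Let $\Theta(t)=\frac1{2\pi}\int au_t\,d\theta=bc'+O_*$. By \eqref{EL} and Claim 1, the component of $\Theta'$ tangent to $\cN$ at $c(t)$ is $O_*$. For a parallel frame $\be_i$ the derivatives $\partial_t\be_i$ are normal to $\cN$, so $\langle\Theta,\be_i\rangle'=O_*$. Choose the frame so that $P_c\Theta=F\be_1$ at $t=T/2$, with $F\geq0$. Then $F\asymp\sqrt\eps$. For $t'$ between $t$ and $T/2$ we have $d(t')=d(t)+|t-t'|$, so integrating from $T/2$ proves Claim 2.

\medskip
Let $H_1$ be the first standard horizontal field on the compact orthonormal frame bundle of $\cN$. By Claim 2, $\Xi=(c,\be_1,\dots,\be_n)$ solves $\Xi'=(F/b)H_1(\Xi)+O_*$. The solution of the same equation without the error term that agrees with $\Xi$ at $T/2$ has the form $(\gamma,\bar\be_1,\dots,\bar\be_n)(s(t))$. By Gronwall's inequality the distance between the two at time $t$ is at most
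\[
C\,\Big|\int_{T/2}^te^{C\sqrt\eps|t-t'|}e^{-\kappa d(t')}\,dt'\Big|\le Ce^{-\kappa d(t)} .
\]
Finally, let $\tilde\be_i(t,\theta)$ be the parallel transport of $\be_i(t)$ along the short geodesic from $c(t)$ to $u(t,\theta)$. By Claim 1, $\tilde\be_i-\be_i$ and its gradient are $O_*$. Since $\partial_t\be_i$ is normal at $c(t)$, we get $D\tilde\be_i=O_*$.
\end{proof}

\section{Stability of the Morse index}

In this section we prove Theorem \ref{thm:main} and its corollaries. We estimate $Q_k$ separately on the bodies and on the cores, without imposing boundary conditions.

\subsection{Positive contribution of the bodies}

Let $v\in\cV^*$ and $d_v=\Ind^*(u^v)$. Fix a smooth conformal metric on $S_v$, and let $\phi_{v,1},\dots,\phi_{v,d_v}$ span the nonpositive eigenspaces of $Q_v$. Then
\begin{equation}\label{coerc}
Q_v(w)+C\sum_j\Big(\int_{S_v}\langle w,\phi_{v,j}\rangle\Big)^2\ge c\|w\|^2_{W^{1,2}(S_v)} .
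\end{equation}
This inequality is stable under small $L^2$ perturbations of the $\phi_{v,j}$. We may therefore cut them off and assume that they have compact support in $S_v\setminus Z_v$. Let $\mathcal P_k$ be the space of sections $w$ of $u_k^{-1}T\cN$ with $\int_{S_v}\langle w,\phi_{v,j}\rangle=0$ for all $v\in\cV^*$ and all $j$, where $w$ is read in the coordinate of $v$. Its codimension is at most $\sum_{\cV^*}\Ind^*(u^v)$.

Let $\Omega$ be a body that is not a junction, and put
\[
\|w\|_\Omega^2=\int_\Omega|Dw|^2+\int_{\cK\cap\Omega}|w|^2 .
\]
On $\Omega$ we have $\rho\le C\tau$, and $\rho$ is realized by paths in $\Omega$, because the cores are much longer than $\tau$. We apply Lemma \ref{lem:poinc} to $|w|$, whose gradient is bounded by $|Dw|$. This gives
\begin{equation}\label{hardy}
\int_{\Omega\cap\{j\le\rho\le j+1\}}|w|^2\le C(1+j)\|w\|_\Omega^2,\qquad\int_{\partial\Omega}|w|^2\le C\tau\|w\|^2_\Omega .
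\end{equation}
Summing over $j$ and using Theorem \ref{thm:grad}, we get
\begin{equation}\label{tail}
\int_{\Omega\cap\{\rho\ge j\}}|\nabla u|^2|w|^2\le C\big(\eps\tau^2+(1+j)e^{-j}\big)\|w\|^2_\Omega,\qquad\text{where }\eps\tau^2\to0 .
\end{equation}

\begin{lemma}\label{lem:cpt}
Let $w_k\in\mathcal P_k$ with $\|w_k\|_\Omega\le1$, and let $\xi_k$ be $u_k^{-1}T\cN$-valued one-forms with $\sup|\xi_k|\to0$. If
\[
\limsup_{k\to\infty}\int_\Omega a\big(|Dw_k+\xi_k|^2-R_u(w_k)\big)\le0,
\]
then $\int_\Omega\big(|Dw_k+\xi_k|^2+|\nabla u|^2|w_k|^2\big)+\int_{\cK\cap\Omega}|w_k|^2\to0$. In particular, for large $k$,
\begin{equation}\label{body}
Q_k^\Omega(w)\ge c\|w\|_\Omega^2+\frac c\tau\int_{\partial\Omega}|w|^2\qquad\text{for all }w\in\mathcal P_k .
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla w|\le|Dw|+C|\nabla u||w|$, \eqref{tail} shows that $\nabla w_k$ is bounded in $L^2(\Omega)$. Let $v\in\cV^*$ belong to $\Omega$. Along a subsequence, $w_k$ converges weakly in $W^{1,2}_{loc}(S_v\setminus Z_v)$ and strongly in $L^2_{loc}$ to a section $w^v$ along $u^v$ with $\nabla w^v\in L^2$. Points have zero capacity, so $w^v\in W^{1,2}(S_v)$. It is orthogonal to the $\phi_{v,j}$.

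By Lemma \ref{lem:a} and \eqref{tail}, $\int_\Omega aR_u(w_k)\to\sum_v\mu_v\int R_{u^v}(w^v)$. Also $\sqrt a\,(Dw_k+\xi_k)\rightharpoonup\sqrt{\mu_v}\,Dw^v$ in $L^2_{loc}$. Hence $\sum_v\mu_vQ_v(w^v)\le0$, and \eqref{coerc} forces every $w^v$ to vanish. By \eqref{tail} again, $\int_\Omega|\nabla u|^2|w_k|^2\to0$, and the first assertion follows.

Taking $\xi_k=0$ and using $\cM\ge a$, we obtain $Q_k^\Omega\ge c\|\cdot\|^2_\Omega$ on $\mathcal P_k$ by contradiction. With \eqref{hardy} this gives \eqref{body}.
\end{proof}

For each junction $\Omega$ fix a thick part $K\subset\Omega$ and a point $q_k\in u_k(K)$. This is the point used in the definition of $H_k$. For a section $w$, let $w_K\in\R^m$ be its mean over $K$ and put $y=P_{q_k}w_K$.

\begin{lemma}\label{lem:junction}
On a junction $\Omega$, every section $w$ satisfies
\[
Q_k^\Omega(w)\ge\frac14\int_\Omega|\nabla w|^2+\frac c\tau\int_{\partial\Omega}|w-y|^2-C\eps\tau|y|^2 .
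\]
\end{lemma}

\begin{proof}
Put $\mathcal D=\int_\Omega|\nabla w|^2$. Since $|\nabla u|\le C\sqrt\eps$ on $\Omega$, we have $Q_k^\Omega(w)\ge\mathcal D-C\eps\int_\Omega|w|^2$. The vector $w_K-y$ is the mean of $(P_u-P_{q_k})w$ over $K$, so $|w_K-y|^2\le C\eps(|w_K|^2+\mathcal D)$. Hence $|w_K-y|^2\le C\eps(|y|^2+\mathcal D)$. Lemma \ref{lem:poinc} now gives
\[
\int_\Omega|w|^2\le C\tau|y|^2+C\tau^2\mathcal D,\qquad\int_{\partial\Omega}|w-y|^2\le C\tau\mathcal D+C\eps|y|^2 .
\]
The lemma follows because $\eps\tau^2\to0$.
\end{proof}

\subsection{The second variation on the cores}

On a core $\mathcal C_\alpha$ write $w=\sum w^i\tilde\be_i$. Let $W^i$ be the mean of $w^i$ over $\theta$, regarded as a function of $s$. Put $W_\alpha=\sum W^i\bar\be_i$ and $w^\perp=(w^i-W^i)_i$. Fix $\sigma\in(0,1)$ and abbreviate $G_k=G_k^\sigma$. We use the formulas for $I_k$ and $G_k$ also for fields that do not satisfy the vertex conditions.

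\begin{lemma}\label{lem:core}
There are numbers $\eta_k\to0$ such that for every $w$
\begin{equation}\label{corelow}
\sum_\alpha Q_k^{\mathcal C_\alpha}(w)\ge2\pi I_k(W)-\eta_kG_k(W)+\frac12\sum_\alpha\int_{\mathcal C_\alpha}|\nabla w^\perp|^2 .
\end{equation}
If $w^\perp=0$ on all cores, then
\begin{equation}\label{coreup}
\sum_\alpha Q_k^{\mathcal C_\alpha}(w)\le2\pi I_k(W)+\eta_kG_k(W)+2\pi\eps\sum_\alpha F^\alpha\int_0^{L^\alpha}|(W_\alpha^1)'|^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cR_{ij}(s)=\langle R(\bar\be_i,\dot\gamma)\dot\gamma,\bar\be_j\rangle$ and $\mathbf w=(w^i)_i$. By Theorem \ref{thm:geo},
\[
a\big(|Dw|^2-R_u(w)\big)=b|\nabla\mathbf w|^2-\frac{F^2}b\langle\cR\mathbf w,\mathbf w\rangle+O_*\cdot\big(|\nabla\mathbf w|^2+|\mathbf w|^2\big).
\]
The main terms and the bound for the error have coefficients independent of $\theta$, so $W$ and $w^\perp$ decouple in them. Since $F^2\le C\eps$ and $\int|w^\perp|^2\le\int|\nabla w^\perp|^2$, the total contribution of $w^\perp$ is at least $\frac12\int|\nabla w^\perp|^2$. As $ds=(F/b)\,dt$, the main terms for $W$ integrate to
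\[
2\pi F\int_0^L\big(|W'|^2-\langle\cR W,W\rangle\big)\,ds .
\]
Moreover $d(t)\ge\ell+c\,\eps^{-1/2}\delta(s)$. So any fixed power of $1/\eps$ times $e^{-\kappa d(t)}$ is $o(1)\,\sigma e^{-\delta(s)/\sigma}$, and the error for $W$ is $o(1)G_k(W)$.

The remaining term of \eqref{Q} is nonnegative, which gives \eqref{corelow}. It is at most $\eps a\langle\nabla u/|\nabla u|,Dw\rangle^2$. If $w^\perp=0$, this equals $\eps b|\partial_tW^1|^2$ up to an error of the same type as before. This gives \eqref{coreup}.
\end{proof}

\subsection{Proof of the index bounds}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
All lengths satisfy $L_k^\alpha\ge L_0$ for some $L_0\in(0,1)$. Hence $G_k(W)$ bounds $c_\sigma\sqrt\eps$ times the squared $W^{1,2}$ norm of $W$ on the $L_0/2$-neighbourhoods of the ends. In particular, for $W\in H_k$ with junction vectors $y$,
\begin{equation}\label{Gends}
\sqrt\eps\,\Big(\sum_{\text{ends}}|W|^2+\sum_{\text{junctions}}|y|^2\Big)\le C_\sigma G_k(W).
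\end{equation}

\noindent\textbf{1. The upper bound.}
Let $w\in\mathcal P_k$. Define $W$ as in Lemma \ref{lem:core} and the junction vectors $y$ as in Lemma \ref{lem:junction}. Put $y=0$ for the other bodies. At each end of each geodesic, let $\mathsf m$ be the value of $W$ minus the tangential projection of the vector $y$ of the adjacent body. Its components are the means of $\langle w-y,\tilde\be_i\rangle+\langle y,\tilde\be_i-\bar\be_i\rangle$ over the corresponding circle. So $|\mathsf m|^2\le C\int|w-y|^2d\theta+C\eps|y|^2$.

Let $U$ be the field that equals $\mathsf m$ at each end, decreases linearly to zero over a length $L_0/2$ in the parallel frame, and vanishes elsewhere. Then $\widetilde W=W-U$ belongs to $H_k$, has junction vectors $y$, and depends linearly on $w$. By the remark preceding \eqref{Gends} and Young's inequality,
\[
2\pi I_k(W)-\eta_kG_k(W)\ge2\pi I_k(\widetilde W)-G_k(\widetilde W)-C_\sigma\sqrt\eps\sum|\mathsf m|^2 .
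\]
We add \eqref{body}, Lemma \ref{lem:junction} and \eqref{corelow}. We have $C_\sigma\sqrt\eps=o(1/\tau)$, and $\eps\tau\sum|y|^2=o(1)G_k(\widetilde W)$ by \eqref{Gends}. Therefore, for large $k$,
\begin{multline*}
Q_k(w)\ge2\pi(I_k-G_k)(\widetilde W)+G_k(\widetilde W)+\frac c\tau\sum|\mathsf m|^2\\
+\frac12\sum_\alpha\int_{\mathcal C_\alpha}|\nabla w^\perp|^2+c\sum_{\Omega\text{ not a junction}}\|w\|_\Omega^2+\frac14\sum_{\Omega\text{ a junction}}\int_\Omega|\nabla w|^2 .
\end{multline*}
The form $I_k-G_k$ is nonnegative on a subspace of $H_k$ of codimension $\Ind(I_k-G_k)$. If $\widetilde W$ lies in that subspace, every term on the right is nonnegative, and they all vanish only when $w=0$. So $Q_k$ is positive definite on a subspace of codimension at most $\sum_{\cV^*}\Ind^*(u^v)+\Ind(I_k-G_k)$. This is the upper bound.

\medskip\noindent\textbf{2. The lower bound.}
Let $W\in H_k$. Define $\overline W\in H_k$ by replacing each tangential component $W_\alpha^1$ with the affine function that has the same end values. The tangential component does not enter the curvature term, so $I_k(\overline W)\le I_k(W)$. By \eqref{Gends}, $G_k(\overline W)\le C_\sigma G_k(W)$, and the last term of \eqref{coreup} for $\overline W$ is at most $C_\sigma\eps\,G_k(W)$.

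Put $w=\sum\overline W^i\tilde\be_i$ on the cores and $w=0$ on the bodies that are not junctions. On a boundary circle of a junction, $\zeta=w-P_uy=\sum\langle y,\bar\be_i-\tilde\be_i\rangle\tilde\be_i$ is bounded in $C^1$ by $C\eps|y|$. Extend $w$ to the junction as $P_u(y+\sum\chi\zeta)$, where the sum runs over the boundary circles and each $\chi$ is a cut-off on the adjacent unit cylinder. Then $|w|\le C|y|$ and $|Dw|\le C\sqrt\eps|y|$, so the junction contributes at most $C\eps\tau|y|^2$. By \eqref{coreup} and \eqref{Gends},
\[
Q_k(w)\le2\pi I_k(W)+o(1)G_k(W)\le2\pi(I_k+G_k)(W).
\]
The map $W\mapsto w$ is linear. It therefore sends a maximal negative subspace of $I_k+G_k$ injectively onto a negative subspace of $Q_k$.

For $v\in\cV^*$, choose a negative subspace of $Q_v$ of dimension $\Ind(u^v)$ that consists of smooth sections $\phi$ with compact support in $S_v\setminus Z_v$. This is possible since points have zero capacity. By $C^1_{loc}$ convergence and Lemma \ref{lem:a}, $Q_k(P_{u_k}\phi)\to\mu_vQ_v(\phi)$. For large $k$ the supports belonging to different $v$ are disjoint from each other and from the supports of the fields $w$ above. The lower bound follows.
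\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:finite})]
Here $\eps\log(1/r_k)\to0$, so $a\to1$ uniformly. By Theorem \ref{thm:grad},
\begin{equation}\label{enid}
\int_{\{\rho\ge j\}}|\nabla u|^2\le C\big(e^{-j}+\eps\log(1/r_k)\big).
\end{equation}
Thus $\int_{B_{T/2}}a|\nabla u|^2\to E^\alpha$. By \eqref{poh} and Theorem \ref{thm:geo}, $\eps^{-1/2}F_k^\alpha\to\sqrt{E^\alpha/2\pi}$, and the length formula follows. Along a subsequence the geodesics and their frames converge, and the ends at a junction have a common limit.

Use the frames and rescale $[0,L_k^\alpha]$ to $[0,L^\alpha]$. Then $H_k$ becomes a subspace of a fixed $W^{1,2}$ space, defined by finitely many vertex conditions that converge to those of the domain $H_\Gamma$ of $I_\Gamma$. So there are isomorphisms $H_\Gamma\to H_k$ converging in norm to the inclusion. Under them, $\sqrt{2\pi/\eps}\,(I_k\pm G_k^\sigma)$ differs from $I_\Gamma$ by at most $C\sigma+o(1)$ in norm. The form $I_\Gamma$ is a compact perturbation of a coercive form. So for small $\sigma$ and large $k$ we have $\Ind(I_k+G^\sigma_k)\ge\Ind(\Gamma)$ and $\Ind(I_k-G_k^\sigma)\le\Ind^*(\Gamma)$. Now apply Theorem \ref{thm:main}.
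\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:conj})]
The fields vanishing at all ends form a subspace of $H_k$ of codimension $nJ$, on which the forms split over the geodesics. Apply Theorem \ref{thm:main} with the parameter $\sigma'$ given by Lemma \ref{lem:compare}; that lemma then yields both inequalities. For the last assertion take $\sigma$ small. Requiring a field to vanish at $s=\sigma$ and $s=L-\sigma$ imposes $2n$ conditions, and sufficiently short geodesics have index zero. So the indices on $[\sigma,L-\sigma]$ and on $[-\sigma,L+\sigma]$ differ by at most $2n$.
\end{proof}

\section{The improved bound for homogeneous targets}

We enlarge the positive subspace $\mathcal P_k$ by Killing fields that are switched on across the necks. Gao and Zhu \cite{GZ} have used rotational Jacobi fields of bubbles for the opposite purpose, to find additional negative directions for maps into round spheres.

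\begin{proof}[Proof (of Theorem \ref{thm:hom})]
Fix a norm on the space of Killing fields of $\cN$. A constant map has $\Ind^*=n$. So, whether or not $u_\infty$ is constant, the assertion is equivalent to
\begin{equation}\label{homgoal}
\Ind^*(u_k)\le\sum_{v\in\cV^*}\Ind^*(u^v)-n(|\cV^*|-1).
\end{equation}

\noindent\textbf{1. All necks are short.}
This is known \cite{LZ,BR}, and it also follows from Theorem \ref{thm:geo}. For a Killing field $X$, \eqref{EL} gives $\dv(a\langle\nabla u,X(u)\rangle)=0$. Hence $\int a\langle u_t,X(u)\rangle\,d\theta=0$ on every circle of a neck. On a long neck, take $t=T/2$ and $X$ of bounded norm with $X(c(T/2))=\be_1$. This gives $F=O_*$, contradicting $F\asymp\sqrt\eps$. Thus $\Sigma$ is a single body, and we write $\|\cdot\|=\|\cdot\|_\Sigma$.

\medskip\noindent\textbf{2. Choice of necks.}
We may assume that the order of the lengths $T_k^\alpha$ does not depend on $k$. Start from the vertices of the tree and insert the edges one at a time, by increasing length. Mark an edge if it joins two clusters that both meet $\cV^*$. Exactly $|\cV^*|-1$ edges are marked. By induction, in a cluster that meets $\cV^*$ every vertex is joined to $\cV^*$ by unmarked edges of the cluster, and the other clusters contain no marked edge. Therefore each marked edge $\alpha$ lies on a path between two vertices of $\cV^*$ whose other edges are unmarked and of length at most $T^\alpha$.

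For a marked $\alpha$, let $\chi_\alpha=t/T^\alpha$ on the neck, extended by $0$ and $1$ on the two components of its complement. Along a subsequence $u_k(T^\alpha/2,0)\to y_\alpha\in\cN$. By Theorem \ref{thm:grad}, $|u-y_\alpha|\le Ce^{-d/2}+o(1)$ on the neck. Fix an $n$-dimensional space $\mathfrak m_\alpha$ of Killing fields on which evaluation at $y_\alpha$ is injective.

\medskip\noindent\textbf{3. The second variation.}
The field $X(u)$ lies in the kernel of $Q_k$. Subtracting $0=Q_k(X(u),\chi_\alpha w)$ from $Q_k(\chi_\alpha X(u),w)$, we get
\[
Q_k(\chi_\alpha X(u),w)=\int\langle\cM(\nabla\chi_\alpha\otimes X(u)),Dw\rangle-\langle\cM D(X(u)),\nabla\chi_\alpha\otimes w\rangle .
\]
For $w=\chi_\alpha X(u)$ this equals $\int\langle\cM(\nabla\chi_\alpha\otimes X(u)),\nabla\chi_\alpha\otimes X(u)\rangle$. For $w=\chi_{\alpha'}X'(u)$ with $\alpha'\ne\alpha$, the function $\chi_{\alpha'}$ is constant on the neck $\alpha$, so it is a multiple of $Q_k(\chi_\alpha X(u),X'(u))=0$. Let $X_\alpha\in\mathfrak m_\alpha$, and put $z=\sum\chi_\alpha X_\alpha(u)$ and $\xi=\sum\nabla\chi_\alpha\otimes X_\alpha(u)$. We obtain
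\begin{equation}\label{Qwz}
Q_k(w+z)\ge\int a\big(|Dw+\xi|^2-R_u(w)\big)-C\int\bar\xi\,|\nabla u|\,|w|,\qquad\bar\xi=\sum_\alpha|X_\alpha||\nabla\chi_\alpha| .
\end{equation}

\noindent\textbf{4. Positivity.}
We claim that for large $k$, $Q_k(w+z)>0$ whenever $w\in\mathcal P_k$ and $(w,(X_\alpha))\ne0$. Otherwise, along a subsequence there are data with $Q_k(w+z)\le0$ and
\begin{equation}\label{normal}
\|w\|^2+\sum_\alpha|X_\alpha|^2/T^\alpha=1 .
\end{equation}
Then $\bar\xi$ is bounded in $L^2$ and tends to $0$ uniformly. Splitting at $\rho=j$ and using \eqref{tail}, we see that the last integral in \eqref{Qwz} tends to $0$. By Lemma \ref{lem:cpt}, $Dw+\xi\to0$ and $\nabla w+\xi\to0$ in $L^2(\Sigma)$, and $w\to0$ in $L^2(\cK)$.

Fix a marked $\alpha$ and follow the circle averages of $w$ along the path of Step 2. At both ends they are $o(1)$. Outside the marked necks $\xi=0$. So the averages change by $o(1)$ across a thick part, and by $o(\sqrt{T^\alpha})$ across an unmarked neck of the path, by the Cauchy--Schwarz inequality. Across the neck $\alpha$, in the direction of increasing $t$, they change by
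\[
-\frac1{2\pi T^\alpha}\int_0^{T^\alpha}\!\!\int_{S^1}X_\alpha(u)\,d\theta\,dt+o(\sqrt{T^\alpha})=-X_\alpha(y_\alpha)+o(|X_\alpha|)+o(\sqrt{T^\alpha}).
\]
Hence $|X_\alpha|^2/T^\alpha\to0$. Then $\xi\to0$ and $Dw\to0$ in $L^2$, contradicting \eqref{normal}.

The claim shows that $(w,(X_\alpha))\mapsto w+z$ is injective and that $Q_k$ is positive definite on its image. The codimension of the image is that of $\mathcal P_k$ minus $n(|\cV^*|-1)$. This proves \eqref{homgoal}.
\end{proof}

\section{Failure of upper semicontinuity for general targets}

We produce long necks by minimizing in homotopy classes, as Duzaar and Kuwert \cite{DK} and Li and Wang \cite{LW1,LW2} do. A calibration identifies the bubbles, and an additional dimension makes the necks unstable.

\begin{proof}[Proof (of Theorem \ref{thm:ex})]
Throughout, $\Sigma=S^2$ is the unit round sphere.

\medskip\noindent\textbf{1. The target.}
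Let $\psi_s:S^2\to S^2$, $s\in S^1$, be a smooth loop of maps that equals the identity for $s$ near $0$, and is constant near the north pole for $s$ near $\pi$, with a value independent of $s$. The map $(s,z)\mapsto\psi_s(z)$ is constant on a ball in $S^1\times S^2$. Take the connected sum, inside this ball, with a second copy of $S^1\times S^2$. We obtain $N_0=(S^1\times S^2)\#(S^1\times S^2)$ and a smooth map $\Phi:N_0\to S^2$ that is constant outside a compact subset of the interior of the first summand $Y$.

Let $S=\{0\}\times S^2\subset Y$. Choose a metric $g_0$ on $N_0$ that equals $ds^2+(1+s^2)g_{S^2}$ near $S$ and satisfies $g_0>\Phi^*g_{S^2}$ at all points outside $S$. Then $\Phi$ is $1$-Lipschitz and restricts to an isometry on $S$.

The manifold $N_0$ is the boundary of a regular neighbourhood of a figure eight in $S^4$. Give $S^4$ a metric that equals $dy^2+\cos^2y\;g_0$ on a collar of $N_0$. Then $N_0$ is totally geodesic, so $p$-harmonic maps into $N_0$ are $p$-harmonic into $S^4$. Along $N_0$ the field $\partial_y$ is parallel, and all planes containing it have curvature $1$. Using the fields $\sin(i\pi s/L)\,\partial_y$, we see that a geodesic of $N_0$ of length $L$ has index at least $L/\pi-1$ in $S^4$.

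\medskip\noindent\textbf{2. The maps.}
Let $\widehat N$ be the infinite cyclic cover of $N_0$ that unwinds the circle of the second summand. It contains disjoint lifts $Y_i\supset S_i$ of $Y\supset S$, $i\in\mathbb Z$, and $\dist(Y_0,Y_j)\to\infty$ as $j\to\infty$. Let $\Phi_i:\widehat N\to S^2$ be the lift of $\Phi$ on $Y_i$, extended by a constant. Let $\beta_i:S^2\to S_i$ be the inverse of $\Phi_i|_{S_i}$.

Fix $j\ge1$ and a smooth path from $\beta_0(0)$ to $\beta_j(\infty)$, where we use a stereographic coordinate $z$. With $T=\eps^{-1/2}$, define $f:S^2\to\widehat N$ as follows. It equals $\beta_0(z)$ for $|z|\ge2e^{-T}$ and $\beta_j(e^{3T}z)$ for $|z|\le e^{-2T}/2$. On $e^{-2T}\le|z|\le e^{-T}$ it runs through the path linearly in $\log|z|$. On the two remaining annuli the boundary values are within $O(e^{-T})$ of a point, and we interpolate in normal coordinates. For small $\eps$, both $\Phi_0\circ f$ and $\Phi_j\circ f$ have degree one. Also $E(f)\le16\pi+C_j/T$ and $|\nabla f|_h\le C_je^{3T}$. Hence
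\[
E_p(f)\le(1+C_je^{6T})^{\eps/2}(20\pi+C_j/T)\le20\pi+C_j\sqrt\eps .
\]
By \cite{SU} there is a smooth minimizer $u:S^2\to N_0$ of $E_p$ in the free homotopy class of the projection of $f$. It has a lift $\hat u$ homotopic to $f$. A map $S^2\to S^2$ of degree one has energy at least $8\pi$, so
\begin{equation}\label{cal}
E(\Phi_0\circ\hat u)\ge8\pi,\qquad E(\Phi_j\circ\hat u)\ge8\pi,\qquad20\pi\le4\pi+E(u)\le E_p(u)\le20\pi+C_j\sqrt\eps .
\end{equation}

\noindent\textbf{3. The limit.}
Keep $j$ fixed, let $p_k\searrow2$, and pass to a bubble tree. By \eqref{cal}, the integral of the nonnegative function $|\nabla u|^2-|\nabla(\Phi\circ u)|^2$ tends to $0$. So a nonconstant component takes values in $S$ wherever its differential is nonzero, and hence everywhere. It is a harmonic map between round two-spheres, and thus a holomorphic or antiholomorphic map, of energy $8\pi|\deg|$.

Again by \eqref{cal}, the energy of $\hat u$ in the preimage of each of $Y_0$ and $Y_j$ tends to $8\pi$, and the remaining energy tends to $0$. So there are at most two nonconstant components, each a conformal or anticonformal diffeomorphism onto $S$. In particular bubbling occurs, and the tree has at most four vertices and three edges. By conformal invariance, $\sum_\cV\Ind^*(u^v)\le C_0$ with $C_0$ independent of $j$.

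On the thick part of the smallest bubble we have
\begin{equation}\label{ent}
c\,\eps\log(1/r_k)\le\int(a-1)|\nabla u|^2\le E_p(u)-4\pi-E(u),
\end{equation}
because $a-1\ge\frac\eps2\log(1+|\nabla u|_h^2)$. The right side is at most $C_j\sqrt\eps$. So Corollary \ref{cor:finite} applies, and the limit network $\Gamma$ lies in $N_0$.

The image of $\hat u$ meets both $Y_0$ and $Y_j$. By Theorems \ref{thm:grad} and \ref{thm:geo} its diameter is at most $2\pi+\sum L^\alpha+o(1)$. Therefore, for large $k$,
\[
\Ind(u_k)\ge\Ind(\Gamma)\ge\sum_\alpha\Big(\frac{L^\alpha}\pi-1\Big)\ge\frac{\dist(Y_0,Y_j)}\pi-5 .
\]
Taking $j$ large proves (i).

For (ii), choose from the $j$-th sequence one map that satisfies the last inequality and has $\eps\le1/j$ and $C_j\sqrt\eps\le1/j$, and pass to a subsequence. The index tends to infinity, so the gradients are unbounded and bubbling occurs. Inequality \eqref{ent} gives $\eps\log(1/r_k)\to0$, and \eqref{enid} then gives the energy identity.
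\end{proof}

\appendix
\section{Appendix}

\subsection{A Poincar\'e inequality on the bodies}

\begin{lemma}\label{lem:poinc}
Let $\Omega$ be a body, $K\subset\Omega$ a thick part, $f\in W^{1,2}(\Omega)$, and $f_K$ the mean of $f$ over $K$. If $U\subset\Omega$ is a thick part, a unit cylinder of a neck, or a circle $\{t\}\times S^1$, then
\[
\int_U|f-f_K|^2\le C\big(1+\dist(U,K)\big)\int_\Omega|\nabla f|^2 .
\]
\end{lemma}

\begin{proof}
Thick parts and unit cylinders satisfy uniform Poincar\'e and trace inequalities. Along a neck, the circle averages at $t$ and $t'$ differ by at most $|t-t'|^{1/2}\|\nabla f\|_{L^2(\Omega)}$. The path from $K$ to $U$ crosses a bounded number of necks and thick parts.
\end{proof}

\subsection{A comparison lemma for index forms}

The point of the following lemma is that $\sigma'$ does not depend on the length.

\begin{lemma}\label{lem:compare}
For every $\sigma>0$ there is $\sigma'\in(0,1)$, depending only on $\sigma$ and $\cN$, with the following property. Let $\gamma$ be a unit speed geodesic and $L>0$. On fields along $\gamma|_{[0,L]}$ that vanish at both ends, let $I^\pm$ be the index form plus or minus $\int_0^L\sigma'e^{-\delta/\sigma'}(|W'|^2+|W|^2)$. Then
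\[
\Ind(\gamma|_{[\sigma,L-\sigma]})\le\Ind(I^+),\qquad\Ind(I^-)\le\Ind(\gamma|_{[-\sigma,L+\sigma]}).
\]
\end{lemma}

\begin{proof}
We work in a parallel frame, with curvature matrix $|\cR|\le\bar R$. On any compact interval, let $\delta$ be the distance to the endpoints and $|\partial W|^2$ the sum of the squares of the end values. For $A\ge1$, $|\eta|\le\frac12$ and $\beta\ge0$, define without boundary conditions
\[
B_{\eta,\beta}(W)=\int\Big(|W'|^2-\langle\cR W,W\rangle+\eta e^{-A\delta}\big(|W'|^2+|W|^2\big)\Big)+\beta|\partial W|^2 .
\]

\noindent\textbf{Claim.} There are $A=A(\bar R)$ and $\eta=\eta(\bar R,\beta)>0$ such that $\Ind(B_{-\eta,\beta+1})\le\Ind(B_{\eta,\beta})$.

\smallskip\noindent
Put $B=B_{-\eta,\beta+1}$ and $\varpi=1-\eta e^{-A\delta}\in[\frac12,1]$. Let $W$ lie in the sum of the negative eigenspaces of $B$ with respect to $L^2$. These eigenvalues lie in $[-\bar R-1,0)$. Therefore
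\[
-(\varpi W')'-(\cR+\eta e^{-A\delta})W=f,\qquad\|f\|_{L^2}^2\le(\bar R+1)|B(W)|,
\]
and $|\varpi W'|=(\beta+1)|W|$ at both endpoints. Apply Gronwall's inequality to $(W,\varpi W')$, starting from the nearest endpoint. It gives
\[
|W|^2+|W'|^2\le Ce^{C_1\delta}\big((\beta+2)^2|\partial W|^2+|B(W)|\big),
\]
where $C$ and $C_1$ depend only on $\bar R$. With $A=C_1+1$ we obtain
\[
B_{\eta,\beta}(W)\le-|B(W)|-|\partial W|^2+C\eta\big((\beta+2)^2|\partial W|^2+|B(W)|\big).
\]
For small $\eta$ this is negative unless $W=0$, which proves the claim.

\medskip
Take $\beta=2/\sigma+(\bar R+1)\sigma$ and $\sigma'=\min(\eta,1/A)$, so that $\sigma'e^{-\delta/\sigma'}\le\eta e^{-A\delta}$. Extending a field linearly to zero over a length $\sigma$ at both ends adds at most $\beta|\partial W|^2$ to the index form, or to $I^+$. On $[0,L]$ we get
\[
\Ind(I^-)\le\Ind(B_{-\eta,\beta+1})\le\Ind(B_{\eta,\beta})\le\Ind(\gamma|_{[-\sigma,L+\sigma]}).
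\]
If $L>2\sigma$, we use the forms $B$ on $[\sigma,L-\sigma]$, whose function $\delta$ is smaller than that of $[0,L]$. We get
\[
\Ind(\gamma|_{[\sigma,L-\sigma]})\le\Ind(B_{-\eta,\beta+1})\le\Ind(B_{\eta,\beta})\le\Ind(I^+).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} C. Bayer and A. M. Roberts, \emph{Energy identity and no neck property for $\varepsilon$-harmonic and $\alpha$-harmonic maps into homogeneous target manifolds}, preprint, 2025.

\bibitem{CT} J. Chen and G. Tian, \emph{Compactification of moduli space of harmonic mappings}, Comment. Math. Helv. 74 (1999), 201--237.

\bibitem{DGR} F. Da Lio, M. Gianocca and T. Rivi\`ere, \emph{Morse index stability for critical points to conformally invariant Lagrangians}, arXiv:2212.03124.

\bibitem{DRS1} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, \emph{Morse index stability for sequences of Sacks--Uhlenbeck maps into a sphere}, arXiv:2502.09600.

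\bibitem{DRS2} F. Da Lio, T. Rivi\`ere and D. Schlagenhauf, \emph{Improved Morse index stability for sequences of harmonic maps from degenerating Riemann surfaces}, arXiv:2604.17495.

\bibitem{DK} F. Duzaar and E. Kuwert, \emph{Minimization of conformally invariant energies in homotopy classes}, Calc. Var. Partial Differential Equations 6 (1998), 285--313.

\bibitem{GZ} R. Gao and M. Zhu, \emph{Spectral and convex geometry of $\alpha$-harmonic maps and sharp Morse index rigidity}, arXiv:2611.00642.

\bibitem{HL} J. Hirsch and T. Lamm, \emph{Index estimates for sequences of harmonic maps}, arXiv:2212.13808.

\bibitem{LZ} J. Li and X. Zhu, \emph{Energy identity and necklessness for a sequence of Sacks--Uhlenbeck maps to a sphere}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 103--118.

\bibitem{LLW} Y. Li, L. Liu and Y. Wang, \emph{Blowup behavior of harmonic maps with finite index}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1512.05970.

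\bibitem{LW1} Y. Li and Y. Wang, \emph{A weak energy identity and the length of necks for a sequence of Sacks--Uhlenbeck $\alpha$-harmonic maps}, Adv. Math. 225 (2010), 1134--1184.

\bibitem{LW2} Y. Li and Y. Wang, \emph{A counterexample to the energy identity for sequences of $\alpha$-harmonic maps}, Pacific J. Math. 274 (2015), 107--123.

\bibitem{Par} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{Sch} D. Schlagenhauf, \emph{Stability of the Morse index for the $p$-harmonic approximation of harmonic maps into homogeneous spaces}, arXiv:2506.10761.

\bibitem{Y1} H. Yin, \emph{Higher order neck analysis of harmonic maps and its applications}, arXiv:1904.07354.

\bibitem{Y2} H. Yin, \emph{Generalized neck analysis of harmonic maps from surfaces}, arXiv:2006.11961.

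\end{thebibliography}

\end{document}
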